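\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\B}{\mathbf{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\hw}{{\rm hw}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\numberwithin{equation}{section}

\begin{document}
\title[Littlewood-Richardson rule for arbitrary level]
{Finitary crystals and Littlewood-Richardson rule of extremal weight crystals of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

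\begin{abstract}
In types $A_\infty$, $B_\infty$, $C_\infty$ and $D_\infty$, we classify the connected regular crystals in which every vertex meets only finitely many arrows. Each of them is, in a unique way, the tensor product of a lowest weight crystal, a level zero extremal weight crystal and a highest weight crystal. We give a Littlewood-Richardson rule for any two such crystals. In particular, we decompose the tensor product of two extremal weight crystals with no restriction on their levels. We also determine when a tensor product of several extremal weight crystals has finite multiplicities.
\end{abstract}

\maketitle

\section{Introduction}
Kashiwara \cite{Kas94} attached to each integral weight $\la$ of a symmetrizable Kac-Moody algebra $\g$ an extremal weight crystal $\B(\la)$. When $\g$ is an affine Lie algebra of infinite rank, these crystals are connected, and one can ask for a Littlewood-Richardson rule. Kwon found such a rule in type $A_{+\infty}$ \cite{K09}, and in type $A_\infty$ for two weights of non-negative level \cite[Theorem 5.14]{K11}. Naito and Sagaki \cite{NS} treated non-negative levels in types $B_\infty$, $C_\infty$ and $D_\infty$, extending the level zero results of Lecouvey \cite{Le}. Heo \cite{H} described the corresponding Grothendieck ring for weights with integer coordinates. In type $A_\infty$, Kwon \cite{K11'} also decomposed the product of a highest weight crystal with a lowest weight crystal, taken in this order.

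There are two obstacles to a rule for all levels, both pointed out in \cite[Remark 5.2]{K11}. The product of a lowest weight crystal with a highest weight crystal is connected but is not an extremal weight crystal, and a product of three extremal weight crystals may have infinite multiplicities.

The purpose of this paper is to give the rule for all levels in all of the types $A_\infty$, $B_\infty$, $C_\infty$, $D_\infty$, and to identify the class of crystals on which it naturally lives.

Let us describe the results. We call a regular crystal {\it finitary} if each of its vertices meets only finitely many arrows. The level zero extremal weight crystals $\B_\mu$ are indexed by a set $\Gamma$, which consists of pairs of partitions in type $A_\infty$ and of partitions in the other types. For dominant weights $\Theta,\La$ and $\mu\in\Gamma$, put
\begin{equation}\label{normal form}
\B(\Theta,\mu,\La)=\B(-\Theta)\ot\B_\mu\ot\B(\La).
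\end{equation}
We show that {\it the crystals \eqref{normal form} form a complete list, without repetition, of the connected finitary crystals} (Theorems \ref{distinct} and \ref{classification}). The extremal weight crystals are those with $\Theta=0$ or $\La=0$. It follows that the finitary crystals are exactly the disjoint unions of components of tensor products of extremal weight crystals.

Next, we decompose the product of any two crystals \eqref{normal form} (Theorem \ref{LR}). If the level of $\La_1$ is at least that of $\Theta_2$, then the multiplicity of $\B(\Theta,\mu,\La)$ in $\B(\Theta_1,\mu_1,\La_1)\ot\B(\Theta_2,\mu_2,\La_2)$ is the finite sum
\begin{equation*}
\delta_{\Theta,\Theta_1}\sum c^{\mu}_{\mu_1\gamma\nu}\,c^{\mu_2}_{\nu\eta}\;
p^{\Xi}_{\Theta_2\gamma}\,N^{\La_1}_{\Xi\La'}\,p^{\La''}_{\La'\eta}\,N^{\La}_{\La''\La_2},
\end{equation*}
and the opposite case is dual to this one. Here the $c$'s come from classical Littlewood-Richardson coefficients, while $p$ and $N$ are tensor product multiplicities of finite dimensional modules over classical Lie algebras. In type $A_\infty$, the whole formula is expressed by classical Littlewood-Richardson coefficients, and its case $\Theta_1=\Theta_2=0$ is the rule of \cite{K11}.

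Finally, we consider $\B(\la_1)\ot\cdots\ot\B(\la_r)$ and draw the path whose steps are the levels of $\la_1,\ldots,\la_r$. We prove that all multiplicities are finite if and only if every peak of the path is reached from, or followed by, a global minimum in a single non-horizontal step (Theorem \ref{several}).

The rule rests on two commutation relations. The first one (Proposition \ref{smash}) puts decompositions known from \cite{K11,NS,H} into one uniform formula. The second one (Proposition \ref{reciprocity}) is derived from Kashiwara's $\ast$-operation, and in type $A_\infty$ it is another form of the decomposition in \cite{K11'}. The classification then follows from the rule by a compactness argument. We deal only with crystals. Tensor products of the modules themselves behave differently; see \cite{KL} for type $A_{+\infty}$.

The paper is organized as follows. Section 2 fixes notation. In Section 3, we show that the crystals \eqref{normal form} are connected and pairwise non-isomorphic. Section 4 contains the Littlewood-Richardson rule, and Section 5 the classification. Products of several factors are studied in Section 6.

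\section{Crystals}
\subsection{Lie algebras of infinite rank}
Let $\g$ be of type $A_\infty$, $B_\infty$, $C_\infty$ or $D_\infty$; we drop the subscript from now on. The simple roots $\alpha_i$, simple coroots $h_i$ and fundamental weights $\varpi_i$ are indexed by $I=\Z$ in type $A$ and by $I=\Z_{\geq0}$ otherwise. Let $P=\bigoplus_i\Z\varpi_i$ and $P^+=\sum_i\Z_{\geq0}\varpi_i$, and let $W$ be the Weyl group. We write $\La\preceq\La'$ if $\La'-\La\in P^+$.

We regard a weight $\la$ as a family of {\it entries} $\la(s)$ indexed by {\it sites} $s$. The weight $\epsilon_s$ has entry $1$ at $s$ and $0$ elsewhere.
\begin{itemize}
\item In type $A$, the sites are the integers and $\alpha_i=\epsilon_i-\epsilon_{i+1}$. The entries are integers, equal to $0$ for $s\gg0$ and to a constant $L(\la)$ for $s\ll0$.
\item In types $B$, $C$, $D$, the sites are the positive integers, $\alpha_i=\epsilon_{i+1}-\epsilon_i$ for $i\geq1$, and $\alpha_0=\epsilon_1$, $2\epsilon_1$, $\epsilon_1+\epsilon_2$, respectively. The entries all lie in $\Z$ or, in types $B$ and $D$, all lie in $\frac12+\Z$. They are equal to a constant $L(\la)$ for $s\gg0$.
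\end{itemize}
We call $L(\la)$ the {\it level} of $\la$, and call the eventual values of $\la(s)$ its {\it limiting values}. A non-zero dominant weight has positive level. The entries of a dominant weight of level $L$ lie in $[0,L]$ in type $A$ and in $[-L,L]$ otherwise.

A {\it window} is a set $J=\{m,\ldots,n-1\}$ in type $A$, or $J=\{0,\ldots,n-1\}$ with $n\geq4$ in the other types. Its set of sites $S_J$ is $[m,n]$ or $[1,n]$, respectively. ``For large $J$'' means for all windows containing a fixed one. For finite $J\subset I$, let $\g_J$ be the corresponding Levi subalgebra, $W_J$ its Weyl group, and $V_J(\la)$ the finite dimensional simple $\g_J$-module with extremal weight $\la$.

\subsection{Review on crystals}
We follow \cite{Kas95}, and our crystals have weights in $P$. A crystal is {\it regular} if, for every finite $J\subset I$, it is a disjoint union of crystals of modules $V_J(\la)$ as a $\g_J$-crystal. In a tensor product, $\te_i$ acts on the first factor of $b_1\ot b_2$ if $\vp_i(b_1)\geq\ve_i(b_2)$ and on the second one otherwise. We have
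\begin{equation}\label{tensor}
\begin{split}
\ve_i(b_1\ot b_2)&=\max\{\ve_i(b_1),\ \ve_i(b_2)-\langle\wt\, b_1,h_i\rangle\},\\
\vp_i(b_1\ot b_2)&=\max\{\vp_i(b_2),\ \vp_i(b_1)+\langle\wt\, b_2,h_i\rangle\}.
\end{split}
\end{equation}
The dual $B^\vee$ is obtained by reversing arrows and negating weights, and $(B_1\ot B_2)^\vee\simeq B_2^\vee\ot B_1^\vee$. For connected $B$, we write $[X:B]$ for the number of components of $X$ isomorphic to $B$. We use the same notation for multiplicities of modules.

Let $b$ be an element of a regular crystal. We denote by $C(b)$ its connected component, by $C_J(b)$ its component as a $\g_J$-crystal, and by $\hw_J(b)\in P$ the weight of the $J$-highest element of $C_J(b)$. If $b_2$ is $J$-highest, then $\te_i$ ($i\in J$) always acts on the first factor of $b_1\ot b_2$. This and its dual give
\begin{equation}\label{Cartan}
\hw_J(b_1\ot b_2)=\hw_J(b_1)+\hw_J(b_2)\quad
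\text{if $b_1$ is $J$-lowest or $b_2$ is $J$-highest.}
\end{equation}

We write $b\equiv_Jb'$ if an isomorphism of colored graphs $C_J(b)\to C_J(b')$ sends $b$ to $b'$, and $b\equiv b'$ if an isomorphism of crystals $C(b)\to C(b')$ does. Such isomorphisms are unique, and a weight is determined by its values on the $h_i$. Hence $b\equiv b'$ if and only if $b\equiv_Jb'$ for all windows $J$.

A regular crystal is {\it finitary} if, for each element $b$, we have $\ve_i(b)=0$ for almost all $i$. The same then holds for $\vp_i(b)$, because $\wt\,b\in P$. So $\ve(b)=\sum_i\ve_i(b)\varpi_i$ and $\vp(b)=\sum_i\vp_i(b)\varpi_i$ belong to $P^+$. Tensor products and duals of finitary crystals are finitary.

\subsection{Extremal weight crystals}
An element $b$ of a regular crystal is {\it $J$-extremal} if $\wt\,b\in W_J\hw_J(b)$. It is extremal in the sense of \cite{Kas94} if and only if it is $J$-extremal for large $J$, and then it is $J$-extremal for every finite $J$. If $b$ is extremal, then $\ve_i(b)\vp_i(b)=0$ for all $i$, and all $J$-extremal elements of $C_J(b)$ are extremal.

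The regular crystal $\B(\la)$ has an extremal element $u_\la$ of weight $\la$, and it is connected by \cite[Proposition 4.1]{K11} and \cite[Proposition 3.6]{NS}. So it is the union of the crystals $\B_J(\la)=C_J(u_\la)$ of the modules $V_J(\la)$. This has the following consequences.
\begin{itemize}
\item $\B(\la)$ is finitary, and $\B(\la)^\vee\simeq\B(-\la)$.
\item $\B(\la)\simeq\B(\la')$ if and only if $\la'\in W\la$.
\item If $b$ is extremal of weight $\la$, then $b\equiv u_\la$. For a regular crystal $X$, the multiplicity $[X:\B(\la)]$ is the number of extremal elements of weight $\la$ in $X$.
\end{itemize}

Let $\Gamma$ be the set of pairs of partitions $\mu=(\mu^+,\mu^-)$ in type $A$, and the set of partitions otherwise. For $\mu\in\Gamma$ and large $J$, put
$$\mu[J]=\sum_k\mu^+_k\epsilon_{m+k-1}-\sum_k\mu^-_k\epsilon_{n-k+1}\qquad\text{or}\qquad
\mu[J]=\sum_k\mu_k\epsilon_{n-k+1},$$
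respectively. The crystals $\B_\mu=\B(\mu[J])$ do not depend on $J$, and they are the extremal weight crystals of level zero. Each $b\in\B_\mu$ has $\hw_J(b)=\mu[J]$ for large $J$. We have $\B_\mu^\vee\simeq\B_{\mu^*}$, where $\mu^*=(\mu^-,\mu^+)$ in type $A$ and $\mu^*=\mu$ otherwise.

Let $\mathscr{S}$ be the Hopf algebra $Sym\ot Sym$ in type $A$ and $Sym$ otherwise, where $Sym$ is the ring of symmetric functions. Let $s_\mu$ ($\mu\in\Gamma$) be its basis of Schur functions. We write
$$s_\mu s_\nu=\sum_\kappa c^\kappa_{\mu\nu}s_\kappa,\qquad s_\mu s_\gamma s_\nu=\sum_\kappa c^\kappa_{\mu\gamma\nu}s_\kappa,$$
so that $\Delta s_\kappa=\sum c^\kappa_{\mu\nu}s_\mu\ot s_\nu$. By \cite[Proposition 5.4]{K11} and \cite[Section 4.1]{NS} (see also \cite{Le}),
\begin{equation}\label{level zero}
\B_\mu\ot\B_\nu\simeq\bigsqcup_\kappa\B_\kappa^{\oplus c^\kappa_{\mu\nu}}.
\end{equation}

\section{A family of connected crystals}
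To {\it raise} an element is to apply a sequence of operators $\te_i$ to it, with non-zero result. The following lemma extends the argument of \cite[Proposition 3.15]{K11}.

\begin{lem}\label{raising}
Let $L(\la)\leq0$, $\La\in P^+$ and $X=\B(\la)\ot\B(\La)$. For every window $K$, each element of $X$ can be raised to an element $b\ot u_\La$ with $\vp_i(b)=0$ for all $i\in K$. Moreover, $X$ is connected, and
\begin{equation}\label{maxmin}
\langle\La,h_i\rangle=\max_{x\in X}\ \min\{\,\vp_i(y)\mid\text{$x$ can be raised to $y$}\,\}\qquad(i\in I).
\end{equation}
\end{lem}
\pf Let $b\ot c\in X$. We enlarge $K$ so that $c\in\B_K(\La)$, and put $L=L(\la)$.

\textsc{Step 1}. We claim that $b$ can be raised to an element $b'$ with $\vp_i(b')=0$ for $i\in K$. It is enough to reach an extremal element whose weight is non-positive on $h_i$ for $i\in K$.

In type $A$, the weight $\la$ has finitely many positive entries, say $k$, since $L\leq0$. Choose $J$ with $b\in\B_J(\la)$ and $m+k\leq\min S_K$. The $J$-highest element of $\B_J(\la)$ is extremal, and its weight is obtained by sorting the entries of $\la$ on $[m,n]$ in decreasing order. If $m$ is fixed and $n$ is large, then this weight vanishes on $S_K$.

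In the other types, choose $J$ with $b\in\B_J(\la)$ and $\la(s)=L$ for $s\geq n$. Raise $b$ to the $J$-highest element, of weight $\xi$. Then $|\xi(1)|\leq|L|$, $\xi(s)\geq0$ for $2\leq s\leq n$, and $\xi(s)=L$ for $s>n$. So all entries of $\xi$ are at least $L$. Now raise further to the $\{1,\ldots,n'-1\}$-highest element, which sorts the first $n'$ entries in increasing order. For large $n'$, we obtain an extremal element whose entries on $S_K$ all equal $L\leq0$. This proves the claim.

\textsc{Step 2}. If $\te_ib\neq{\bf0}$, then $\te_i^{\,k+1}(b\ot c)=\te_ib\ot\te_i^{\,k}c$ for some $k\geq0$. Also, $\B_K(\La)\cup\{{\bf0}\}$ is stable under all $\te_i$. Hence $b\ot c$ can be raised to $b'\ot c'$ with $c'\in\B_K(\La)$. If $c'\neq u_\La$, then $\ve_i(c')>0=\vp_i(b')$ for some $i\in K$, so $\te_i$ acts on $c'$. Repeating this, we reach $b'\ot u_\La$.

\textsc{Step 3}. For all $b\in\B(\la)$, we have $\te_i(b\ot u_\La)=\te_ib\ot u_\La$ and $\vp_i(b\ot u_\La)=\vp_i(b)+\langle\La,h_i\rangle$. Since $\B(\la)$ is connected, $\B(\la)\ot u_\La$ lies in one component, and so $X$ is connected. The minimum in \eqref{maxmin} is at most $\langle\La,h_i\rangle$ by Step 2, and equality holds for $x\in\B(\la)\ot u_\La$. \qed\vskip3mm

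We recover the following result of \cite[Theorem 4.6]{K11} and \cite[Section 4.2]{NS}.

\begin{prop}\label{realization}
For $\mu\in\Gamma$, $\La\in P^+$ and large $J$, we have $\B_\mu\ot\B(\La)\simeq\B(\mu[J]+\La)$. Every extremal weight crystal of non-negative level is of this form.
\end{prop}
\pf The tensor product is connected by Lemma \ref{raising}. For $J'\supset J$, we have $\hw_{J'}(u_{\mu[J]}\ot u_\La)=\mu[J']+\La$ by \eqref{Cartan}. This is $W_{J'}$-conjugate to $\mu[J]+\La$ when $J$ is large, so $u_{\mu[J]}\ot u_\La$ is extremal.

Conversely, let $L=L(\la)\geq0$ and take the $J$-dominant element of $W_J\la$ for large $J$. Truncating its entries to $[0,L]$ in type $A$, or to $[-L,L]$ otherwise, gives a dominant weight $\La$. The remainder has the form $\mu[J]$, and $\mu$ and $\La$ are independent of large $J$. \qed\vskip3mm

Define $\B(\Theta,\mu,\La)$ by \eqref{normal form} for $\Theta,\La\in P^+$ and $\mu\in\Gamma$. Note that
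\begin{equation}\label{dual}
\B(\Theta,\mu,\La)^\vee\simeq\B(\La,\mu^*,\Theta).
\end{equation}

\begin{thm}\label{distinct}
The crystals $\B(\Theta,\mu,\La)$ are finitary, connected and pairwise non-isomorphic. The extremal weight crystals are exactly those with $\Theta=0$ or $\La=0$.
\end{thm}
\pf By the dual of Proposition \ref{realization}, the crystals $\B(-\Theta)\ot\B_\mu$ are the extremal weight crystals of non-positive level. So Lemma \ref{raising} applies to $X=\B(\Theta,\mu,\La)$. It shows that $X$ is connected and that $\La$ depends only on the isomorphism class of $X$. The same holds for $\Theta$ by \eqref{dual}.

Fix $x\in X$ and $b\in\B_\mu$. For large $J$, the element $x$ lies in $C_J(u_{-\Theta}\ot b\ot u_\La)$. Hence $\hw_J(x)=\hw_J(u_{-\Theta})+\mu[J]+\La$ by \eqref{Cartan}, and this determines $\mu$. The last assertion now follows from Proposition \ref{realization} and its dual. \qed

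\section{Tensor product of extremal weight crystals}
\subsection{The coefficients}
For a finitary crystal $X$ and $\La,\La'\in P^+$, put
$$X_\La^{\La'}=\{\,b\in X\mid\ve(b)\preceq\La,\ \wt\,b=\La'-\La\,\}.$$
By \eqref{tensor}, the highest weight elements of weight $\La'$ in $\B(\La)\ot X$ are the $u_\La\ot b$ with $b\in X_\La^{\La'}$. So $|X_\La^{\La'}|=[\B(\La)\ot X:\B(\La')]$. The map $b\mapsto b^\vee$ is a bijection $X_\La^{\La'}\to(X^\vee)_{\La'}^{\La}$. We define
$$N^{\La''}_{\La\La'}=\bigl|\B(\La')_\La^{\La''}\bigr|,\qquad
p^{\La'}_{\La\gamma}=\bigl|(\B_\gamma)_\La^{\La'}\bigr|\qquad(\gamma\in\Gamma).$$
Then $p^{\La'}_{\La\gamma}=p^{\La}_{\La'\gamma^*}$, and this number vanishes unless $L(\La)=L(\La')$. Every element of $\B(\La)\ot\B(\La')$ can be raised to a highest weight element, so
\begin{equation}\label{dominant}
\B(\La)\ot\B(\La')\simeq\bigsqcup_{\La''}\B(\La'')^{\oplus N^{\La''}_{\La\La'}}.
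\end{equation}

\begin{lem}\label{finite N}
For each $\La''\in P^+$, the sum $\sum_{\La,\La'}N^{\La''}_{\La\La'}$ is finite. If $\La''$ takes its limiting values outside $S_J$, then $N^{\La''}_{\La\La'}=[V_J(\La)\ot V_J(\La'):V_J(\La'')]$. In particular, $N^{\La''}_{\La\La'}=N^{\La''}_{\La'\La}$.
\end{lem}
\pf Both multiplicities vanish unless $\beta=\La+\La'-\La''$ is a sum of simple roots, so we assume that it is. In type $A$, the first non-zero entry of such a sum is positive and the last one is negative, while $\beta(s)\leq0$ for $s<m$ and $\beta(s)\geq0$ for $s>n$. In the other types, the last non-zero entry is positive, while $\beta(s)\leq0$ for $s>n$. In either case, $\beta$ is supported in $S_J$.

Therefore $\La$ and $\La'$ take their limiting values outside $S_J$. Their entries are bounded by $L(\La'')$, so there are finitely many pairs $(\La,\La')$. The elements of $\B(\La')$ of weight $\La'-\beta$ lie in $\B_J(\La')$ and have $\ve_i=0$ for $i\notin J$. This gives the formula. \qed

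\subsection{Highest weight crystals and level zero crystals}
\begin{prop}\label{smash}
For $\La\in P^+$ and $\mu\in\Gamma$, the crystal $\B(\La)\ot\B_\mu$ is a finite disjoint union of crystals $\B_\nu\ot\B(\La')$, and
$$[\B(\La)\ot\B_\mu:\B_\nu\ot\B(\La')]=\sum_{\eta\in\Gamma}c^\mu_{\nu\eta}\,p^{\La'}_{\La\eta}.$$
In particular, $\sum_{\La'}p^{\La'}_{\La\mu}$ and $\sum_{\La'}p^{\La}_{\La'\mu}$ are finite.
\end{prop}
\pf \textsc{Step 1}. Suppose that $\mu$ is a single row $(k)$ and that $\g$ is of type $B$, $C$ or $D$. By the description of one-row tableaux in \cite{KN}, an element $b\in\B_{(k)}$ is a family of non-negative integers $(x_s,\bar x_s)_{s\geq1}$ with total sum $k$. In type $B$ the family has one more member $x_0\in\{0,1\}$, and in type $D$ it satisfies $x_1\bar x_1=0$. Its weight is $\sum_{s\geq1}(x_s-\bar x_s)\epsilon_s$, and $\B_J(k\epsilon_1)$ consists of the families with $x_s=\bar x_s=0$ for $s>n$. We have
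$$\ve_i(b)=\bar x_{i+1}+\max\{x_i-\bar x_i,0\}\qquad(i\geq2),$$
while $\ve_0(b)$ and $\ve_1(b)$ involve only the members with $s\leq2$.

Choose $t\geq4$ with $\langle\La,h_i\rangle=0$ for $i\geq t$, and let $n\geq t+2$. If $u_\La\ot b$ is $J$-highest in $\B_J(\La)\ot\B_J(k\epsilon_1)$, then $\bar x_s=0$ for $s>t$ and $x_s=0$ for $t<s<n$. There is no condition on $a=x_n$. Replacing $x_n$ by $0$ gives $b'\in\B_{(k-a)}$ with $\ve(b')\preceq\La$. Conversely, the formula for $\ve_i$ shows that any such $b'$ vanishes at the sites $s>t$. So the $J$-highest elements $y_n(a,b')$ are labelled by the finite set of pairs $(a,b')$, which does not depend on $n$.

The weight of $y_n(a,b')$ is $\La'+a\epsilon_n$, where $\La'=\La+\wt\,b'\in P^+$, and $\te_n^{\,a}y_n(a,b')=y_{n+1}(a,b')$. Hence $y_n(a,b')$ is extremal, and its component is $\B_{(a)}\ot\B(\La')$ by Proposition \ref{realization}. Every element of $\B(\La)\ot\B_{(k)}$ is connected to some $y_n(a,b')$. Different labels give different $J$-components for all large $J$, and hence different components. This proves the assertion for $\mu=(k)$.

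In type $A$, the same argument applies to $\mu=((k),\emptyset)$ and $\mu=(\emptyset,(k))$. The elements are families $(x_s)$ with $\ve_i=x_{i+1}$, respectively $(\bar x_s)$ with $\ve_i=\bar x_i$. The member on which there is no condition is $x_m$, respectively $\bar x_n$.

\textsc{Step 2}. Let $\mathscr H$ be the free abelian group with basis $[\B(\La)]$ ($\La\in P^+$). Let $M=\mathscr S\ot\mathscr H$, and identify $s_\nu\ot[\B(\La)]$ with the class of $\B_\nu\ot\B(\La)$. Each $\B_\mu$ is a component of a product of rows. So by Step 1 and \eqref{level zero}, tensoring with $\B_\mu$ on the right preserves finite unions of the crystals $\B_\nu\ot\B(\La)$. This makes $M$ an $\mathscr S$-bimodule.

If $\mathscr S_+$ denotes the augmentation ideal, then $\mathscr H\simeq M/\mathscr S_+M$ is a right $\mathscr S$-module, with action
$$[\B(\La)]\triangleleft s_\eta=\sum_{\La'}p^{\La'}_{\La\eta}[\B(\La')].$$
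We have to show that
$$(1\ot x)f=\sum f_{(1)}\ot(x\triangleleft f_{(2)})\qquad(x\in\mathscr H,\ f\in\mathscr S),$$
where $\Delta f=\sum f_{(1)}\ot f_{(2)}$. Since $\Delta$ is a ring homomorphism, the elements $f$ for which this holds for all $x$ form a subring. By Step 1, this subring contains the one-row Schur functions, and these generate $\mathscr S$. \qed

\subsection{Highest weight crystals and lowest weight crystals}
We use the following results of Kashiwara; see \cite[Sections 3--5 and 8]{Kas94} and \cite[Section 8]{Kas95}.
\begin{itemize}
\item[(K1)] The crystal $\widetilde\B=\bigsqcup_{\la\in P}\B(\infty)\ot T_\la\ot\B(-\infty)$ is regular. It has an involution
$$(b_1\ot t_\la\ot b_2)^*=b_1^*\ot t_{-\la-\wt\,b_1-\wt\,b_2}\ot b_2^*,$$
where $*$ preserves weights on $\B(\pm\infty)$.
\item[(K2)] The maps $x\mapsto(\tf_ix^*)^*$ are strict morphisms. Thus $(\tf_ix^*)^*\equiv x$ if $\tf_ix^*\neq{\bf0}$.
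\item[(K3)] $\B(\xi)$ is the set of $x\in\B(\infty)\ot T_\xi\ot\B(-\infty)$ such that $x^*$ is extremal, and $u_\xi=u_\infty\ot t_\xi\ot u_{-\infty}$.
\item[(K4)] For $\La,\Theta\in P^+$, the crystal $\B(\La)\ot\B(-\Theta)$ is strictly embedded in $\widetilde\B$. Its image consists of the $b_1\ot t_{\La-\Theta}\ot b_2$ with $\ve_i(b_1^*)\leq\langle\La,h_i\rangle$ and $\vp_i(b_2^*)\leq\langle\Theta,h_i\rangle$ for all $i$.
\end{itemize}
The next two arguments follow the method of \cite{Kas94} for the Peter-Weyl decomposition of $\widetilde\B$. For affine algebras of finite rank, the components of $\B(\La)\ot\B(-\Theta)$ are studied in \cite{LZ}.

\begin{lem}\label{local}
Every $J$-extremal element of $\B_J(\La)\ot\B_J(-\Theta)$ is extremal.
\end{lem}
\pf It suffices to treat a $J$-highest element $x$. Let $\widetilde\B_J$ be the set of $b_1\ot t_\la\ot b_2$ with $\wt\,b_1,\wt\,b_2\in\sum_{i\in J}\Z\alpha_i$. It contains $x$, and together with ${\bf0}$ it is stable under $*$ and $\tf_i$ ($i\in J$). By (K2), there is $y=b_1\ot t_\xi\ot b_2\in\widetilde\B_J$ such that $y\equiv x$ and $y^*$ is $J$-lowest. For $i\in J$, we have $\ve_i(b_1)\leq\ve_i(y)=0$ and $\vp_i(b_2^*)\leq\vp_i(y^*)=0$. Hence $b_1=u_\infty$ and $b_2=u_{-\infty}$, so that $x\equiv u_\xi$. \qed

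\begin{prop}\label{reciprocity}
For $\La,\Theta\in P^+$, every component of $\B(\La)\ot\B(-\Theta)$ is an extremal weight crystal, and
\begin{equation}\label{rec}
[\B(\La)\ot\B(-\Theta):\B(\xi)]=[\B(\Theta)\ot\B(\xi):\B(\La)]\qquad(\xi\in P).
\end{equation}
If $L(\La)\geq L(\Theta)$, then the components have the form $\B_\gamma\ot\B(\La')$, and
\begin{equation}\label{rec2}
[\B(\La)\ot\B(-\Theta):\B_\gamma\ot\B(\La')]=\sum_{\Xi\in P^+}p^\Xi_{\Theta\gamma}\,N^\La_{\Xi\La'}.
\end{equation}
\end{prop}
\pf The first assertion follows from Lemma \ref{local}. For $x=b_1\ot t_{\La-\Theta}\ot b_2$, we get from (K1) and \eqref{tensor} that $\wt\,x^*=\Theta-\La$ and
$$\ve_i(x^*)=\max\{\ve_i(b_1^*),\ \vp_i(b_2^*)+\langle\La-\Theta,h_i\rangle\}.$$
So the conditions in (K4) say that $\ve_i(x^*)\leq\langle\La,h_i\rangle$ for all $i$. By (K3), the involution $*$ therefore maps the extremal elements of weight $\xi$ in $\B(\La)\ot\B(-\Theta)$ bijectively onto $\B(-\xi)_\La^\Theta$. This set is in bijection with $\B(\xi)_\Theta^\La$, which proves \eqref{rec}.

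If $L(\La)\geq L(\Theta)$, then Proposition \ref{realization} applies to each component. An element $u_\Theta\ot b\ot b'$ of $\B(\Theta)\ot\B_\gamma\ot\B(\La')$ is of highest weight if and only if $u_\Theta\ot b$ is of highest weight, say $\Xi$, and $\ve(b')\preceq\Xi$. Hence \eqref{rec} gives \eqref{rec2}. \qed

\begin{cor}\label{finite rank p}
For large $J$, we have $p^{\La'}_{\La\gamma}=[V_J(\La)\ot V_J(\gamma[J]):V_J(\La')]$.
\end{cor}
\pf We may assume that $L(\La)=L(\La')$. Fix $\xi=\gamma[J_0]$. The right-hand side equals $[V_J(\La')\ot V_J(-\La):V_J(\xi)]$. By Lemma \ref{local}, this is the number of extremal elements of weight $\xi$ in $\B_J(\La')\ot\B_J(-\La)$. As $J$ grows, it increases to $[\B(\La')\ot\B(-\La):\B_\gamma]$, which is the finite number $p^{\La'}_{\La\gamma}$. \qed

\subsection{Littlewood-Richardson rule}
\begin{thm}\label{LR}
The crystal $\B(\Theta_1,\mu_1,\La_1)\ot\B(\Theta_2,\mu_2,\La_2)$ is a disjoint union of crystals $\B(\Theta,\mu,\La)$. The multiplicity of $\B(\Theta,\mu,\La)$ is
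\begin{equation}\label{LR+}
\delta_{\Theta,\Theta_1}\sum c^{\mu}_{\mu_1\gamma\nu}\,c^{\mu_2}_{\nu\eta}\;
p^{\Xi}_{\Theta_2\gamma}\,N^{\La_1}_{\Xi\La'}\,p^{\La''}_{\La'\eta}\,N^{\La}_{\La''\La_2}
\qquad\text{if $L(\La_1)\geq L(\Theta_2)$,}
\end{equation}
\begin{equation}\label{LR-}
\delta_{\La,\La_2}\sum c^{\mu}_{\nu\gamma\mu_2}\,c^{\mu_1}_{\nu\eta}\;
p^{\La_1}_{\Xi\gamma}\,N^{\Theta_2}_{\Xi\Theta'}\,p^{\Theta'}_{\Theta''\eta}\,N^{\Theta}_{\Theta''\Theta_1}
\qquad\text{if $L(\La_1)\leq L(\Theta_2)$.}
\end{equation}
The sums are over $\gamma,\nu,\eta\in\Gamma$, $\Xi\in P^+$, and $\La',\La''\in P^+$ or $\Theta',\Theta''\in P^+$, respectively. They are finite.
\end{thm}
\pf Suppose that $L(\La_1)\geq L(\Theta_2)$. By \eqref{rec2}, the product is a union of crystals
$$\B(-\Theta_1)\ot\B_{\mu_1}\ot\B_\gamma\ot\B(\La')\ot\B_{\mu_2}\ot\B(\La_2),$$
each taken $\sum_\Xi p^\Xi_{\Theta_2\gamma}N^{\La_1}_{\Xi\La'}$ times. Proposition \ref{smash} replaces $\B(\La')\ot\B_{\mu_2}$ by $\B_\nu\ot\B(\La'')$, taken $\sum_\eta c^{\mu_2}_{\nu\eta}p^{\La''}_{\La'\eta}$ times. Applying \eqref{level zero}, \eqref{dominant} and Theorem \ref{distinct}, we obtain \eqref{LR+}.

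The $c$'s leave finitely many choices of $\gamma,\nu,\eta$, and Lemma \ref{finite N} leaves finitely many choices of $\Xi,\La',\La''$. So the sum is finite. Formula \eqref{LR-} follows from \eqref{LR+} by \eqref{dual} and $p^{\La'}_{\La\gamma}=p^\La_{\La'\gamma^*}$. \qed

\begin{rem}{\rm
(1) In type $A$, let $\varpi_\la=\varpi_{\la_1}+\cdots+\varpi_{\la_\ell}$ for integers $\la_1\geq\cdots\geq\la_\ell$, and let $V_\la$ be the simple $GL_\ell$-module of highest weight $\la$. By \cite[Propositions 3.13 and 5.13]{K11},
$$N^{\varpi_\la}_{\varpi_\sigma\varpi_\tau}=c^\la_{\sigma\tau},\qquad
p^{\varpi_\rho}_{\varpi_\la\,(\alpha,\beta)}=[V_\la\ot V_{\alpha'}\ot V_{\beta'}^*:V_\rho].$$
Here $c^\la_{\sigma\tau}$ is the classical coefficient, computed after adding a common constant to all parts. Also, $\alpha'$ is the conjugate partition, and $V_{\alpha'}=0$ if $\alpha_1>\ell$. So \eqref{LR+} and \eqref{LR-} are sums of products of classical Littlewood-Richardson coefficients.

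(2) In the other types, $N$ and $p$ are multiplicities for $\mathfrak{so}_{2n+1}$, $\mathfrak{sp}_{2n}$ or $\mathfrak{so}_{2n}$ by Lemma \ref{finite N} and Corollary \ref{finite rank p}. For example, $\B(\varpi_0)\ot\B(-\varpi_0)$ is the union over $k\geq0$ of $\B_{(1^k)}$ in type $B$, of $\B_{(2^k)}$ in type $C$, and of $\B_{(1^{2k})}$ in type $D$.}
\end{rem}

\section{Classification of finitary crystals}
\subsection{Infinite columns}
We define a set $\M$ of {\it columns} with operators $\te_i,\tf_i$ ($i\in I$).

In type $A$, a column is an arbitrary function $c$ from the sites to $\{0,1\}$. In types $B$ and $D$, it is an arbitrary function from the sites to $\{\pm\frac12\}$. We put $\te_ic=c+\alpha_i$ if $\langle c,h_i\rangle=-1$ and $\tf_ic=c-\alpha_i$ if $\langle c,h_i\rangle=1$. In all other cases the result is ${\bf0}$.

In type $C$, consider the crystal of the natural representation,
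$$\cdots\stackrel{2}{\longrightarrow}2\stackrel{1}{\longrightarrow}1\stackrel{0}{\longrightarrow}\bar1\stackrel{1}{\longrightarrow}\bar2\stackrel{2}{\longrightarrow}\cdots,$$
where $\wt\,s=\epsilon_s=-\wt\,\bar s$. A column is an arbitrary set of these letters. It is regarded as the tensor product of its letters, in the displayed order. The operators with index $i\geq1$ involve only $i+1,i,\bar i,\overline{i+1}$, and those with index $0$ involve only $1,\bar1$. They preserve columns, because the two ends of an $i$-arrow cancel in the tensor product rule when both are present. The state of a column $c$ at the site $s$ is $c\cap\{s,\bar s\}$.

In all types, there are finitely many states at each site. The operators indexed by a window $J$ read and change only the sites in $S_J$. Let $\M_J$ be the set of restrictions of columns to $S_J$. In types $A$ and $C$, it is the crystal of the exterior algebra of the natural $\g_J$-module. In types $B$ and $D$, it is the crystal of the spin module (see \cite{KN}). Hence each fundamental crystal of $[\g_J,\g_J]$ is a component of $\M_J$ or of $\M_J\ot\M_J$.

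\begin{lem}\label{columns}
If $c\in\M$ has $\ve_i(c)=0$ for almost all $i$, then $C(c)$ is an extremal weight crystal.
\end{lem}
\pf In types $A$, $B$, $D$, the hypothesis says that $c$ is eventually monotone, and hence eventually constant, at each infinite end. So $C(c)$ is a regular crystal with weights in $P$; in type $A$, we subtract a constant function to normalize the weights. All components of $\M_J$ are minuscule, so $c$ is extremal.

In type $C$, if $i\in c$ and $i+1\notin c$, then $\ve_i(c)>0$. So the indicator function of the unbarred letters is eventually monotone, and hence eventually constant. For large $i$, the letters $i+1$ and $i$ then contribute nothing to $\ve_i(c)$, and the same argument applies to the barred letters. Thus $C(c)$ is a regular crystal with weights in $P$, and all entries of these weights lie in $\{0,\pm1\}$. In each $J$-component, the $J$-extremal elements are therefore those whose weight has the largest number of non-zero entries on $S_J$.

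If the level is $\pm1$, choose $x\in C(c)$ whose weight has the fewest zero entries. If the level is $0$, then $c$ is finite or cofinite. The number of its letters, respectively of its missing letters, is constant on $C(c)$ and bounds the number of non-zero entries. In this case choose $x\in C(c)$ whose weight has the most non-zero entries. In both cases, $x$ is $J$-extremal for all windows $J$. \qed

\subsection{The classification}
\begin{thm}\label{classification}
Every connected finitary crystal is isomorphic to $\B(\Theta,\mu,\La)$ for a unique triple $(\Theta,\mu,\La)\in P^+\times\Gamma\times P^+$.
\end{thm}
\pf Uniqueness is part of Theorem \ref{distinct}. Let $b$ be an element of the given crystal, and let $J$ be a window. The element $u_{\ve(b)}\ot b$ is of highest weight $\vp(b)$. So if $V$ is the simple $\g_J$-module with crystal $C_J(b)$, then $V_J(\vp(b))$ occurs in $V_J(\ve(b))\ot V$. Equivalently,
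$$V\subset V_J(\ve(b))^*\ot V_J(\vp(b)).$$
As a $[\g_J,\g_J]$-module, $V$ thus occurs in a tensor product of at most $R$ fundamental modules, where $R=\sum_i(\ve_i(b)+\vp_i(b))$. Hence
$$b\equiv_Jc_1^J\ot\cdots\ot c_r^J$$
for some $c_k^J\in\M_J$ and $r\leq2R$. The point is that $R$ does not depend on $J$.

Choose an increasing sequence of windows exhausting $I$ along which $r$ is constant. By a diagonal argument, we may also assume that the state of each $c_k^J$ at each site is eventually constant along the sequence. Let $c_k\in\M$ be the limit. Given a window $K$, some $J\supset K$ in the sequence satisfies $c_k^J=c_k$ on $S_K$ for all $k$. Therefore
\begin{equation}\label{limit}
b\equiv_Kc_1\ot\cdots\ot c_r\qquad\text{for every window $K$.}
\end{equation}
By \eqref{tensor} and \eqref{limit},
$$\ve_i(c_k)\leq\ve_i(b)+\vp_i(c_1)+\cdots+\vp_i(c_{k-1})\qquad(i\in I).$$
Suppose that $C(c_1),\ldots,C(c_{k-1})$ are extremal weight crystals. Then the right-hand side vanishes for almost all $i$, so $C(c_k)$ is an extremal weight crystal by Lemma \ref{columns}. By induction, this holds for all $k$.

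Now \eqref{limit} shows that $C(b)$ is isomorphic to a component of the product $C(c_1)\ot\cdots\ot C(c_r)$ of extremal weight crystals, which is trivial if $r=0$. By Theorems \ref{distinct} and \ref{LR}, every such component has the required form. \qed

\begin{rem}{\rm
(1) The finitary condition cannot be dropped. In type $A$, let $c$ be any column. The element $(1-c)\ot c$ generates a countable connected regular crystal in which it has weight $0$, and $\vp_i((1-c)\ot c)=\vp_i(c)$ for all $i$. Varying $c$, we get uncountably many isomorphism classes.

(2) The proof also applies in the remaining type $A_{+\infty}$, with $P=\bigoplus_{i\geq1}\Z\varpi_i$ and with columns indexed by the positive integers. In that type, extremal weight crystals are connected and their tensor products are unions of extremal weight crystals \cite{K09}. So every connected finitary crystal of type $A_{+\infty}$ is an extremal weight crystal.}
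\end{rem}

\section{Tensor products of several factors}
We call $(L(\Theta),L(\La))$ the {\it bilevel} of $\B(\Theta,\mu,\La)$. By Theorem \ref{LR}, all components of a product of two crystals of bilevels $(\ell_1^-,\ell_1^+)$ and $(\ell_2^-,\ell_2^+)$ have bilevel
\begin{equation}\label{bilevel}
(\ell_1^-+\ell_2^--e,\ \ell_1^++\ell_2^+-e),\qquad e=\min\{\ell_1^+,\ell_2^-\}.
\end{equation}
Let $X=\B(\la_1)\ot\cdots\ot\B(\la_r)$. By Theorem \ref{classification}, every tensor product of connected finitary crystals has this form. Put
$$\ell_j=L(\la_j),\qquad H_j=\ell_1+\cdots+\ell_j,\qquad H=\min\{H_0,\ldots,H_r\},$$
where $H_0=0$. A {\it peak} is a pair $j<k$ such that $\ell_j>0>\ell_k$ and $\ell_t=0$ for $j<t<k$.

\begin{thm}\label{several}\mbox{}
\begin{itemize}
\item[(1)] All components of $X$ have bilevel $(-H,H_r-H)$. They are extremal weight crystals if $H=0$ or $H=H_r$, and otherwise none of them is.
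\item[(2)] All multiplicities in $X$ are finite if and only if $\min\{H_{j-1},H_k\}=H$ for every peak $(j,k)$.
\end{itemize}
\end{thm}
\pf Part (1) follows from \eqref{bilevel} by induction on $r$, together with Theorem \ref{distinct}. Both conditions in (2) are invariant under $X\mapsto X^\vee$.

\textsc{Step 1}. We prove sufficiency. Consider finitary crystals whose components share a bilevel. Call such a crystal {\it tame} if its multiplicities are finite. Call it {\it small} if, for each $\mu$, only finitely many of its components have middle label $\mu$. We use four facts.
\begin{itemize}
\item[(a)] If $Y$ is tame and $L(\la)\geq0$, then $Y\ot\B(\la)$ is tame.
\item[(b)] If $Y$ is small of bilevel $(0,\ell)$ and $-\ell\leq L(\la)\leq0$, then $Y\ot\B(\la)$ is small.
\item[(c)] If $Y$ and $Y'$ are small of bilevels $(0,\ell)$ and $(\ell,0)$, then $Y\ot Y'$ is tame.
\item[(d)] If $Y$ and $Y'$ are tame of bilevels $(\ell,0)$ and $(0,\ell')$, then $Y\ot Y'$ is tame.
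\end{itemize}
They are read off from \eqref{LR+}, in which a given $\mu$ leaves finitely many choices of $\mu_1,\gamma,\nu$, and a given $\mu_2$ leaves finitely many choices of $\eta$. In (a), we have $\La'=\La_1$, and $\La$ leaves finitely many choices of $\La''$ and then of $\La_1$, by Lemma \ref{finite N} and Proposition \ref{smash}. In (b), smallness leaves finitely many $\La_1$, and hence finitely many $\Xi$, $\La'$ and $\La''=\La$. In (c), we have $\La'=0$, so $\eta$ is empty and $\mu_2=\nu$. Fact (d) follows from \eqref{level zero}.

Cut the product $X$ at all $t$ with $H_t=H$. No peak is cut, and by (d) it suffices to treat each piece. By duality, we may thus assume that $H=0$ and $H_t>0$ for $0<t<r$. We may also assume that $r>1$, so that $\ell_1>0$. Every peak now has $j=1$, or else has $k=r$ and $H_r=0$.

Let $t\geq1$ be maximal with $\ell_2,\ldots,\ell_t\leq0$. Then $Y=\B(\la_1)\ot\cdots\ot\B(\la_t)$ is small by (b). If no later level is negative, then $X$ is tame by (a). Otherwise, the condition on peaks shows that $\ell_r$ is the only later negative level, and that $H_r=0$. In this case, $Y'=\B(\la_{t+1})\ot\cdots\ot\B(\la_r)$ is small by the dual of (b), and $X=Y\ot Y'$ is tame by (c).

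\textsc{Step 2}. For non-zero $\La_1,\ldots,\La_4\in P^+$, put
$$S(\La_1,\La_2;\La_3,\La_4)=\sum_\La N^\La_{\La_1\La_2}N^\La_{\La_3\La_4}.$$
We claim that, given $\La_1,\La_2$ and positive levels $L_3,L_4$ with $L_3+L_4=L(\La_1)+L(\La_2)$, there are $\La_3,\La_4$ of these levels with $S=\infty$. By the symmetry of $N$, we may assume that $L_3\leq L(\La_2)$.

We compute $[\B(\La_1)\ot\B(\La_2)\ot\B(-\La_3):\B(\La_4)]$ with both bracketings. Using \eqref{dominant} and \eqref{rec2}, we get
\begin{equation}\label{two ways}
S(\La_1,\La_2;\La_3,\La_4)=\sum_{\Xi,\La',\La''}N^{\La_2}_{\Xi\La'}N^{\La_4}_{\La''\La'}\sum_\gamma p^\Xi_{\La_3\gamma}\,p^{\La''}_{\La_1\gamma}.
\end{equation}
The special case $\La_2=\La_3$, $\La_4=\La_1$ reads
\begin{equation}\label{diagonal}
\sum_\La\bigl(N^\La_{\La_1\La_3}\bigr)^2=\sum_\gamma p^{\La_3}_{\La_3\gamma}\,p^{\La_1}_{\La_1\gamma}.
\end{equation}
The left-hand side of \eqref{diagonal} is infinite. Indeed, if $w_J$ is the longest element of $W_J$, then $V_J(\La_1+w_J\La_3)$ occurs in $V_J(\La_1)\ot V_J(\La_3)$ by \cite{PRV}. Its highest weight is that of a component of $\B(\La_1)\ot\B(\La_3)$, since the $J$-highest elements of $\B_J(\La_1)\ot\B_J(\La_3)$ are of highest weight. Let $J$ grow, with $m=-n$ in type $A$. Then this weight has unboundedly many entries different from its limiting values, so there are infinitely many components.

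Now apply \eqref{rec2} to the product of $\B(\La_2)$ with any lowest weight crystal of level $-L_3$. This product is non-empty, so there exist $\La_3$ of level $L_3$ and $\La'$ with $N^{\La_2}_{\La_3\La'}>0$. Put $\La_4=\La_1+\La'$. By \eqref{diagonal}, the terms of \eqref{two ways} with $\Xi=\La_3$, $\La''=\La_1$ and this $\La'$ already have an infinite sum. This proves the claim.

\textsc{Step 3}. We prove necessity. Suppose that a peak $(j,k)$ has $H_{j-1}>H$ and $H_k>H$. By duality, we may assume that $H_t=H$ for some $t<j-1$. Apply (1) to the first $j-1$ factors, and move level zero factors to the left by Proposition \ref{smash}. We find that $X$ contains a union of components of the form $X_1\ot Z\ot X_2$, where $X_1$ and $X_2$ are non-empty and
$$Z=\B(\La_1)\ot\B(\La_2)\ot\B(-\Theta),$$
with $L(\La_1)=H_{j-1}-H$, $L(\La_2)=\ell_j$ and $L(\Theta)=-\ell_k$.

Take $\La_3,\La_4$ as in Step 2, with $L_3=-\ell_k$ and $L_4=H_k-H$. Since $\B(\La_3)\ot\B(-\Theta)$ is non-empty, \eqref{rec2} gives $\gamma$ with $p^{\La_3}_{\Theta\gamma}>0$. By \eqref{dominant} and \eqref{rec2},
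$$[Z:\B_\gamma\ot\B(\La_4)]\geq p^{\La_3}_{\Theta\gamma}\,S(\La_1,\La_2;\La_3,\La_4)=\infty.$$
Hence $X$ has a component of infinite multiplicity. \qed

\end{document}
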